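\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nwd}{\mathcal{NWD}}
\renewcommand{\k}{\kappa}
\renewcommand{\a}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\set}[2]{\{#1 \colon #2\}}
\newcommand{\seq}[2]{\langle #1 \colon #2\rangle}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pp}{\mathrm{pp}}
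\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\ran}{\mathrm{range}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\swh}{\mathsf{SWH}}

\begin{document}

\title{The cofinality of a non-separable meager ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E04, 03E17, 54E52}

\begin{abstract}
Let $X$ be a completely metrizable space whose nonempty open subsets all have weight $\k \geq \aleph_2$. We prove from Shelah's Weak Hypothesis that the meager ideal of $X$, the nowhere dense ideal of $X$, and the poset $(\w^\k,\leq)$ all have cofinality $2^\k$. No assumption is made about the size of the continuum, and the Singular Cardinals Hypothesis is allowed to fail.

Several cases need no hypothesis beyond $\zfc$. For example, all three cofinalities are at least $\min\{2^{\aleph_0},\aleph_{\k^+}\}$, and they equal $2^\k$ if $\k \geq \beth_\w$. The main tool is a selection theorem that can replace the assumption $\cf[\lambda]^{\aleph_1} = \lambda$ in recursions of length $\w_1$.
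\end{abstract}

\maketitle

\section{Introduction}

The \emph{cofinality} $\cof(P)$ of a poset $P$ is the least size of a subset containing an upper bound for each member of $P$. We consider three posets: the ideal $\M_X$ of meager subsets of a space $X$, the ideal $\nwd_X$ of its nowhere dense subsets, and the set $\w^\k$ of functions $\k \to \w$. The ideals are ordered by inclusion and the functions are ordered pointwise. A space has \emph{uniform weight $\k$} if each of its nonempty open subsets has weight $\k$.

Brian \cite{Brian} computed three of the four cardinal invariants of $\M_X$ for completely metrizable $X$. When $X$ has uniform weight $\k > \aleph_0$, his results give
$$\mathrm{add}(\M_X) = \mathrm{cov}(\M_X) = \aleph_1 \qquad \text{and} \qquad \mathrm{non}(\M_X) = \cf[\k]^\w \cdot \mathrm{non}(\M_\R).$$
For the fourth he obtained bounds, and asked whether the trivial upper bound can fail to be sharp \cite[Question 4.6]{Brian}. He also linked this to a problem going back to Jech and Prikry \cite{JP}. Together, the two problems read:

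\begin{question*}
Let $X$ be completely metrizable, with uncountable uniform weight $\k$. Can any of $\cof(\M_X)$, $\cof(\nwd_X)$, and $\cof(\w^\k)$ be less than $2^\k$?
\end{question*}

Jech and Prikry showed that $\cof(\w^{\w_1}) = 2^{\aleph_1}$ if $\continuum \leq \aleph_2$, and also if $\continuum < \min\{2^{\aleph_1},\aleph_{\w_1}\}$. Independent families give $\cof(\w^\k) = 2^\k$ whenever $\k^{\aleph_0} = \k$; see Hathaway \cite{Hathaway}. Hayashi \cite{Hayashi} extended the Jech--Prikry method to singular cardinals, and proved $\cof(\w^\k) \geq \cf[\k]^\w$ for singular $\k$ of countable cofinality. The arguments that reach a value of the continuum function need $\continuum$ to be small, either relative to $\k$ or relative to $2^\k$. They do not apply when $2^\k = \continuum$ is far above $\k$.

We show that from $\aleph_2$ onward the size of the continuum is no obstacle. Recall that the \emph{pseudopower} $\pp(\nu)$ of a singular cardinal $\nu$ is the supremum of the cofinalities of the ultraproducts $\prod A/D$, where $A$ is a set of $\cf(\nu)$ regular cardinals cofinal in $\nu$ and the ultrafilter $D$ contains no bounded subset of $\nu$. Let
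$$\Bad(\lambda) \,=\, \set{\nu \leq \lambda}{\nu \text{ is a singular cardinal and } \pp(\nu) > \lambda}.$$
\emph{Shelah's Weak Hypothesis} $\swh$ says that for each $\lambda$, only countably many singular $\nu < \lambda$ have $\pp(\nu) \geq \lambda$ \cite{Skeptics,Advances}. In particular, it makes every $\Bad(\lambda)$ countable. It is much weaker than Shelah's Strong Hypothesis, and is compatible with the failure of the Singular Cardinals Hypothesis. Its negation is consistent relative to large cardinals, by work of Gitik \cite{Gitik}.

\begin{theoremA}
Assume $\swh$, and let $\k \geq \aleph_2$. If $X$ is completely metrizable with uniform weight $\k$, then
$$\cof(\M_X) \,=\, \cof(\nwd_X) \,=\, \cof(\w^\k) \,=\, 2^\k.$$
Moreover, $\cof(\nwd_X) = 2^\k$ for every metrizable $X$ of weight $\k$ without isolated points.
\end{theoremA}

The proof uses $\swh$ at only two cardinals, so it also yields unconditional results.

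\begin{theoremB}
Let $\k \geq \aleph_2$. In $\zfc$, all the cofinalities in Theorem A are at least $\min\{\continuum,\aleph_{\k^+}\}$. They are equal to $2^\k$ in each of the following cases:
\begin{enumerate}
\item $\k \geq \beth_\w$;
\item $\k < \aleph_{\w_1}$ and $2^\k \leq \aleph_{\k^+}$;
\item $\aleph_3 \leq \k < \aleph_{\w_1}$ and $\continuum < \aleph_{\w_1}$.
\end{enumerate}
\end{theoremB}

Thus, under $\swh$, all four invariants of $\M_X$ are now known for completely metrizable spaces of uniform weight at least $\aleph_2$. We have not been able to remove $\swh$ from Theorem A altogether, and our method does not decide the case $\k = \aleph_1$.

Section~\ref{sec:lower} reduces both theorems to statements about $\w^\k$. Section~\ref{sec:selection} proves the selection theorem, and Section~\ref{sec:domination} applies it to $\w^\k$. The idea there is that a cofinal subset of $\w^\k$ lets us write any $\k$ positive reals, simultaneously, as partial sums of series determined by just $\aleph_1$ of its members. The selection theorem confines those members to a compact space of weight $\aleph_1$, taken from a short list fixed in advance. Such a space has no room for $\aleph_2$ successive independent choices. Theorems A and B are deduced in Section~\ref{sec:final}.

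\section{Lower bounds for a metrizable space}\label{sec:lower}

Throughout, $\k$ is an infinite cardinal. A diagonal argument shows that $\cof(\w^\k) > \k$. As a space, $\k^\w$ is the countable power of the discrete space $\k$, and $\tr{t}$ is the basic open set determined by $t \in \k^{<\w}$. For $X = \k^\w$, the lower bound in the next lemma is \cite[Theorem 4.7]{Brian}.

\begin{lemma}\label{lem:nwd}
If $X$ is a metrizable space of weight $\k$ without isolated points, then $\cof(\w^\k) \leq \cof(\nwd_X) \leq 2^\k$.
\end{lemma}

\begin{proof}
The upper bound holds because $X$ has at most $2^\k$ closed subsets.

A metrizable space of weight $\k$ has a family $\set{O_\a}{\a < \k}$ of pairwise disjoint nonempty open sets (see \cite[Section 2]{Brian}). Fix a metric. For $m \in \w$ choose a maximal $2^{-m}$-separated subset of $O_\a$, and let $D_{\a,n}$ be the union of these sets for $m \leq n$. The sets $D_{\a,n}$ are nowhere dense, they increase with $n$, and their union is dense in $O_\a$.

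For $f \in \w^\k$, the set $K_f = \bigcup_{\a<\k} D_{\a,f(\a)}$ is nowhere dense. For $F \in \nwd_X$, let $g_F(\a)$ be the least $n$ with $D_{\a,n} \not\sub F$. If $K_f \sub F$ then $f \leq g_F$. So $F \mapsto g_F$ carries cofinal families to cofinal families.
\end{proof}

The next lemma gives a positive answer to \cite[Question 4.8]{Brian}. Its proof adapts an argument of Brendle for the higher Cantor space \cite[Theorem 1]{Brendle}. Hayashi and van der Vlugt \cite{HV} have adapted the same argument to singular product spaces.

\begin{lemma}\label{lem:meager}
If $X$ is completely metrizable with uniform weight $\k$, then $\cof(\w^\k) \leq \cof(\M_X) \leq 2^\k$.
\end{lemma}

\begin{proof}
The upper bound holds because $X$ has at most $2^\k$ subsets that are $F_\s$. By \cite[Lemma 2.1]{Brian}, $X$ contains a co-meager copy of $\k^\w$, so for the lower bound we may assume $X = \k^\w$.

Given $f \in \w^\k$, an \emph{$f$-block} is a finite sequence $\langle \a \rangle \cat u \cat \langle 0 \rangle$, where $\a < \k$ and $u \in \k^{f(\a)}$. Let $K_f$ be the set of all infinite concatenations of $f$-blocks. Reading a point of $\k^\w$ from left to right determines where its blocks must end, and the point lies outside $K_f$ exactly when one of these places has a nonzero entry. Hence $K_f$ is closed and nowhere dense.

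For a closed nowhere dense set $F$ and $t \in \k^{<\w}$, let $g_{F,t}(\a)$ be the least length of a sequence $u$ with $\tr{t \cat \langle \a \rangle \cat u} \cap F = \emptyset$. Suppose $K_f \sub \bigcup_{n \in \w} F_n$, where each $F_n$ is closed and nowhere dense. By the Baire Category Theorem in $K_f$, there are $n \in \w$ and a finite concatenation $t$ of $f$-blocks with $\tr{t} \cap K_f \sub F_n$. Whenever $u$ has length at most $f(\a)$, the set $\tr{t \cat \langle \a \rangle \cat u}$ meets $K_f$, and hence meets $F_n$. Thus $f \leq g_{F_n,t}$.

It follows that $\cof(\w^\k) \leq \cof(\M_X) \cdot \k$. As $\cof(\w^\k) > \k$, we are done.
\end{proof}

\section{A selection theorem}\label{sec:selection}

Let $\Omega$ be a sufficiently large regular cardinal, and equip $H(\Omega)$ with a well order. A \emph{$\lambda$-model} is an elementary submodel $M \prec H(\Omega)$ with $|M| = \lambda$ and $\lambda+1 \sub M$. Every member of $M$ of size at most $\lambda$ is then a subset of $M$.

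Given a $\lambda$-model $M$ and an infinite cardinal $\k \leq \lambda$, call a set \emph{small} if it is contained in a member of $M$ of size at most $\k$. We use two properties of this notion.
\begin{itemize}
\item[(S1)] Finite products of small sets are small, and so are images of small sets under functions in $M$.
\item[(S2)] If $B \in M$ and $|B| \leq \min\{\lambda,\k^{+5}\}$, then every subset of $B$ of size at most $\k$ is small.
\end{itemize}
The second holds because $\cf[\k^{+n}]^\k \leq \k^{+n}$ for finite $n$, so that $M$ includes a cofinal subset of $[B]^{\leq \k}$.

A countable subset of $\lambda$ need not be small. The theorem of this section says that we can nevertheless carry out a recursion inside a small set, provided that any $\k$ partial attempts at the recursion can be continued by one and the same ordinal.

\begin{theorem}\label{thm:selection}
Let $\k \leq \lambda$ be infinite cardinals with $|\Bad(\lambda)| \leq \k$, and let $\tau = \min\{\k,\w_1\}$. Let $M$ be a $\lambda$-model such that
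\begin{itemize}
\item[$(\dagger)$] every small subset of $\lambda+1$ of order type at most $\w_1$ is contained in a set of ordinals in $M$ of order type at most $\w_1$.
\end{itemize}
Suppose $\Psi$ assigns an ordinal $\Psi(W) < \lambda$ to each $W \sub \lambda^{<\w_1}$ of size at most $\k$. Then there is a function $z: \tau \to \lambda$ with small range such that, for every $\xi < \tau$,
$$z(\xi) = \Psi(W) \ \text{ for some } W \text{ with } z \rest \xi \in W.$$
\end{theorem}

The proof combines club guessing with characteristic functions of models. This follows the pattern of Shelah's theorem on small stationary subsets of $[\lambda]^\w$ (see \cite{Advances,Shioya}), which Brian used to compute $\mathrm{non}(\M_X)$. That theorem gives a family of size $\cf[\lambda]^\w$, whereas $M$ has only $\lambda$ members.

We need three results of Shelah \cite{Advances,Book}. For expositions, see \cite[Section 2]{AM}, \cite[Section 3]{Eisworth}, and \cite[Section 5]{AM}, respectively.

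\begin{itemize}
\item[(F1)] \emph{Club guessing.} If $\s$ is regular and uncountable, there is a family of at most $\s^{++}$ subsets of $\s^{++}$, each of order type $\s$, such that every club in $\s^{++}$ contains one of them.

\item[(F2)] \emph{Approachability.} If $\varrho$ is regular and $\theta = \varrho^{++}$, there is a sequence $\seq{a_\beta}{\beta<\theta}$ such that stationarily many $\delta < \theta$ have a cofinal subset of order type $\varrho$ whose proper initial segments all lie in $\set{a_\beta}{\beta<\delta}$.

\item[(F3)] \emph{Characteristic functions.} Let $A$ be a set of regular cardinals and $\theta$ a regular uncountable cardinal with $|A| < \theta < \min A$. There is a system $\vec f = \seq{f^\mu_\beta}{\mu \in \pcf(A),\, \beta < \mu}$ of members of $\prod A$ with the following property. Suppose $N$ is the union of a continuous increasing $\in$-chain of length $\theta$ of elementary submodels of $H(\Omega)$, with $|N| = \theta$, $\theta+1 \sub N$, and $A,\vec f \in N$. Then the function $\mu \mapsto \sup(N \cap \mu)$ on $A$ is the pointwise maximum of finitely many terms of $\vec f$.
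\end{itemize}

Here $\pcf(A)$ is the set of cofinalities of ultraproducts $\prod A/D$. In (F3), any system of universal sequences that are minimally obedient at cofinality $\theta$ will do. So $\vec f$ may be taken to be definable in $H(\Omega)$ from $A$ and $\theta$.

\begin{lemma}\label{lem:guess}
Let $\s$ be regular and uncountable, and let $\theta = \s^{+4}$. Let $\seq{N_\xi}{\xi<\theta}$ be a continuous increasing chain of elementary submodels of $H(\Omega)$, with $\s^{+3} \sub N_0$ and $\xi \sub N_\xi$ for all $\xi$. For every club $E \sub \theta$ there is a strictly increasing $c: \s \to E$ such that $c \rest i \in N_{c(i+1)}$ for all $i < \s$.
\end{lemma}

\begin{proof}
Let $\varrho = \s^{++}$, and take witnesses to (F1) and (F2) in $N_0$. By (F2), some limit point $\delta$ of $E$ has a cofinal subset of order type $\varrho$ whose proper initial segments belong to $N_\delta$. Let $e: \varrho \to \delta$ enumerate the closure of this set in $\delta$. Then $e \rest \zeta \in N_\delta$ for all $\zeta < \varrho$. As the chain is continuous, the set
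$$\set{\zeta < \varrho}{e(\zeta) \in E, \text{ and } e \rest \zeta' \in N_{e(\zeta)} \text{ for all } \zeta' < \zeta}$$
contains a club. By (F1), it contains the range of a strictly increasing function $d: \s \to \varrho$ in $N_0$. Let $c = e \circ d$. Then $c \rest i$ is definable from $d$, $i$, and $e \rest d(i)$, all of which belong to $N_{c(i+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $\s = \k^+$ and $\theta = \s^{+4} = \k^{+5}$. For each $\beta \leq \lambda$ fix a bijection $\pi_\beta: |\beta| \to \beta$, and for each limit $\beta \leq \lambda$ fix a strictly increasing, continuous, cofinal map $h_\beta: \cf(\beta) \to \beta$. We take both sequences of maps in $M$.

\smallskip
\noindent\emph{Step 1: the models.}
Build a continuous increasing chain $\seq{N_\xi}{\xi<\theta}$ of elementary submodels of $H(\Omega)$ of size $\s^{+3}$, with $\seq{N_\eta}{\eta \leq \xi} \in N_{\xi+1}$ for all $\xi$. We require that $\s^{+3} \sub N_0$, and that $\lambda$, $M$, $\Psi$, and the two sequences of maps belong to $N_0$. Let $N = \bigcup_{\xi<\theta} N_\xi$, and write $\chi(\mu) = \sup(N \cap \mu)$.

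Suppose $\mu \in N$ is regular and $\theta < \mu \leq \lambda$. Then $\chi(\mu) < \mu$, and the ordinals $\sup(N_\xi \cap \mu)$ form a continuous, eventually strictly increasing sequence with limit $\chi(\mu)$. So $\chi(\mu)$ has cofinality $\theta$, and
\begin{equation}\label{eq:club}
\sup(N_\xi \cap \mu) \in \ran(h_{\chi(\mu)})
\end{equation}
for club many $\xi$. By taking a diagonal intersection, we find a club $E \sub \theta$ such that \eqref{eq:club} holds whenever $\xi \in E$ and $\mu \in N_\xi$ is regular with $\theta < \mu \leq \lambda$. Let $c: \s \to E$ be given by Lemma~\ref{lem:guess}. For $j < \s$ and $k < \w$, put
$$Q_{j,k} \,=\, N_{c(\w \cdot j+k+1)}.$$

\smallskip
\noindent\emph{Step 2: the recursion.}
For $j < \s$ we define an ordinal $\gamma_j < \lambda$ and a finite sequence $p_j = \seq{\mu^k_j}{k < n_j}$ of regular cardinals $\leq\!\lambda$.

The sequences $p_j$ determine certain subsets of $\s$. For $n \in \w$ and $\vec\nu \in (\lambda+2)^n$, let
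$$J(\vec\nu) \,=\, \set{j < \s}{n_j = n \text{ and } \mu^k_j < \nu_k \text{ for all } k<n}.$$
Define $T(\vec\nu) \sub J(\vec\nu)$ greedily: a member $j$ of $J(\vec\nu)$ is put into $T(\vec\nu)$ if and only if $p_i \leq p_j$ coordinatewise for all $i \in T(\vec\nu) \cap j$. Let
$$\T_j \,=\, \set{T(\vec\nu) \cap [i,j)}{i \leq j \text{ and } \vec\nu \in (\lambda+2)^{<\w}}.$$
This family depends only on $\seq{p_i}{i<j}$, and $|\T_j| \leq \k$. Indeed, $T(\vec\nu) \cap j$ is determined by $n$ and by the initial segments that $\nu_0,\dots,\nu_{n-1}$ cut from $\set{\mu^k_i}{i<j,\, k<n_i}$, which is a well-ordered set of size at most $\k$.

At stage $j$, let $W_j$ consist of the sequences $\seq{\gamma_i}{i \in S}$, re-indexed by their order types, for all countable $S \in \T_j$. Set $\gamma_j = \Psi(W_j)$.

Next we decompose $\gamma_j$. Let $\rho^0_j = \lambda$ and $\gamma^0_j = \gamma_j$. Suppose we have a cardinal $\rho^k_j$ and an ordinal $\gamma^k_j < \rho^k_j$, both in $Q_{j,k}$. If $\rho^k_j \leq \theta$, stop and set $n_j = k$. Otherwise let $\mu^k_j = \cf(\rho^k_j)$, and let
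$$\zeta^k_j \,=\, \begin{cases}
\text{the least $\zeta$ with } h_{\rho^k_j}(\zeta) > \gamma^k_j &\text{ if } \mu^k_j \leq \theta,\\
\sup(Q_{j,k} \cap \mu^k_j) &\text{ if } \mu^k_j > \theta.
\end{cases}$$
The least $\zeta$ with $h_{\rho^k_j}(\zeta) > \gamma^k_j$ belongs to $Q_{j,k}$. So in both cases the ordinal $\beta^k_j = h_{\rho^k_j}(\zeta^k_j)$ satisfies $\gamma^k_j < \beta^k_j < \rho^k_j$. Put
$$\rho^{k+1}_j = |\beta^k_j| \qquad \text{and} \qquad \gamma^{k+1}_j = \pi_{\beta^k_j}^{-1}(\gamma^k_j).$$
These belong to $Q_{j,k+1}$, because $Q_{j,k}$ does. The cardinals $\rho^k_j$ decrease strictly with $k$, so the decomposition stops.

We must check that $\gamma_j \in Q_{j,0}$, so that the decomposition can begin. The construction before stage $j$ is definable from $c \rest (\w \cdot j)$, the sequence $\seq{N_\eta}{\eta \leq c(\w \cdot j)}$, and parameters in $N_0$. All of these belong to $Q_{j,0}$. Therefore $\seq{p_i}{i<j}$, $\T_j$, $W_j$, and $\gamma_j$ do as well.

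\smallskip
\noindent\emph{Step 3: the choice of $z$.}
For some $n$, the set $\set{j}{n_j = n}$ is unbounded in $\s$. Choose $\vec\nu \in (\lambda+2)^n$ coordinatewise minimal such that $J(\vec\nu)$ is unbounded. If $i \in J(\vec\nu)$ and $k<n$, then by minimality only boundedly many $j \in J(\vec\nu)$ have $\mu^k_j < \mu^k_i$. Hence $p_i \leq p_j$ for all sufficiently large $j \in J(\vec\nu)$. As $\s$ is regular, it follows that $T = T(\vec\nu)$ is unbounded in $\s$.

For each $k<n$, the map $j \mapsto \mu^k_j$ is non-decreasing on $T$. So for a fixed $\nu$, the truth value of ``$\mu^k_j < \nu$'' changes at most once as $j$ runs through $T$. Because $|\Bad(\lambda)| < \s$, there is $i_0 < \s$ such that
\begin{equation}\label{eq:tail}
\begin{gathered}
\text{for all $k<n$ and all $\nu \in \Bad(\lambda) \cup \{\theta^+\}$,}\\
\text{the truth value of ``$\mu^k_j < \nu$'' is the same for all $j \in T \setminus i_0$.}
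\end{gathered}
\end{equation}
Let $S$ consist of the first $\tau$ members of $T \setminus i_0$, and let $j^*$ be the next member. Since $S \in \T_{j^*} \in N$ and $|\T_{j^*}| \leq \k$, we have $S \in N$.

Let $z$ be $\seq{\gamma_j}{j \in S}$, re-indexed by $\tau$. If $j$ is the $\xi^{\mathrm{th}}$ member of $S$, then $S \cap j$ is a countable member of $\T_j$. Thus $z \rest \xi \in W_j$ and $z(\xi) = \Psi(W_j)$, as required.

\smallskip
\noindent\emph{Step 4: the range of $z$ is small.}
We show by induction on $k<n$ that the sets
$$R_k = \set{\rho^k_j}{j \in S}, \qquad Z_k = \set{\zeta^k_j}{j \in S}, \qquad B_k = \set{\beta^k_j}{j \in S}$$
are small. Certainly $R_0 = \{\lambda\}$ is small. If $R_k$ and $Z_k$ are small, then so are $B_k$ and $R_{k+1}$, by (S1). So assume that $R_k$ is small; we must show that $Z_k$ is.

Let $a = \set{\mu^k_j}{j \in S}$. By \eqref{eq:tail}, either $\sup a \leq \theta$ or $\min a > \theta$. In the first case $Z_k \sub \theta \cap \lambda$, and (S2) applies.

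Suppose $\min a > \theta$. The set $a$ is small by (S1), has order type at most $\tau$, and belongs to $N$. By $(\dagger)$ and the elementarity of $N$, there is a set of ordinals $A \in M \cap N$ of order type at most $\w_1$ with $a \sub A$. The ordinals $\min a$ and $\sup a$ belong to $M \cap N$, so we may assume that $A$ consists of regular cardinals in the interval $[\min a,\sup a]$.

We claim that every member of $\pcf(A)$ is at most $\lambda$. Otherwise some ultrafilter $D$ on $A$ has $\cf(\prod A/D) > \lambda$. This $D$ is non-principal. Let $\nu$ be least with $A \cap \nu \in D$. Then $A \cap \nu$ is cofinal in $\nu$, no bounded subset of $\nu$ lies in $D$, and $\min a < \nu \leq \sup a$. As $A$ has order type at most $\w_1$, we have $|A \cap \nu| = \cf(\nu) < \nu$. Therefore $\nu \in \Bad(\lambda)$. But $\mu^k_{\min S} < \nu \leq \mu^k_{j^*}$, which contradicts \eqref{eq:tail}.

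Now apply (F3), with $\vec f \in M \cap N$. By the claim, and because $\lambda+1 \sub M$, every term of $\vec f$ belongs to $M$. Hence $\chi \rest A \in M$. Consequently
$$\textstyle \bigcup_{\mu \in A} \ran(h_{\chi(\mu)})$$
is a subset of $\lambda$ of size $\theta$ that belongs to $M$. It contains $Z_k$ by \eqref{eq:club}, since $\mu^k_j \in Q_{j,k}$ and $c$ takes its values in $E$. By (S2), $Z_k$ is small. This completes the induction.

Finally, $\set{\gamma^n_j}{j \in S} \sub \theta \cap \lambda$ is small by (S2). Since $\gamma^k_j = \pi_{\beta^k_j}(\gamma^{k+1}_j)$, a downward induction using (S1) shows that $\set{\gamma^k_j}{j \in S}$ is small for every $k \leq n$. For $k=0$, this set is the range of $z$.
\end{proof}

Our first application is the following lemma. Part (2) is a standard consequence of Shelah's revised GCH; Cummings and Shelah \cite{CS} used that theorem in a similar way to study dominating numbers.

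\begin{lemma}\label{lem:hitting}
Let $\k$ be uncountable, and consider the statement:
\begin{itemize}
\item[$(*)_\vartheta$] There is a family $\A$ of at most $\k$ countably infinite subsets of $\k$ such that every $Y \in [\k]^\vartheta$ has infinite intersection with a member of $\A$.
\end{itemize}
\begin{enumerate}
\item If $\Bad(\k)$ is countable, then $(*)_{\aleph_1}$ holds.
\item If $\k \geq \beth_\w$, then $(*)_\vartheta$ holds for some infinite $\vartheta < \beth_\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be a $\k$-model and let $\A = M \cap [\k]^\w$. We apply Theorem~\ref{thm:selection} with $(\aleph_0,\k)$ in place of $(\k,\lambda)$. In this case $(\dagger)$ is automatic. Given an uncountable $Y \sub \k$, let $\Psi(W)$ be the least member of $Y$ not occurring in any sequence in $W$. The theorem gives an injection $z: \w \to Y$ whose range is contained in a member of $\A$.

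(2) By \cite{RGCH}, for all sufficiently large regular $\vartheta < \beth_\w$ there is a family $\mathcal P \sub [\k]^\vartheta$ of size $\k$ such that each $Y \in [\k]^\vartheta$ is covered by fewer than $\vartheta$ members of $\mathcal P$. One of these members must meet $Y$ in an infinite set. Let $\A$ consist of all countably infinite subsets of members of $\mathcal P$. Then $|\A| \leq \k \cdot \vartheta^{\aleph_0} = \k$.
\end{proof}

\section{The cofinality of $\w^\k$}\label{sec:domination}

In the next three results, $\k$ is uncountable, $\lambda \geq \cof(\w^\k)$, and $M$ is a $\lambda$-model. ``Small'' refers to this $M$ and $\k$. If $I \in M$ and $|I| \leq \k$, then $M$ includes a cofinal subset of $\w^I$. So every function $I \to \w$ is bounded pointwise by one in $M$.

The following lemma rests on a familiar use of ladders; compare the proof of $\cf[\k]^\w \leq \cof(\w^\k)$ in \cite{Hayashi}.

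\begin{lemma}\label{lem:slalom}
Suppose $I \in M$, $|I| \leq \k$, and $f$ is a function on $I$ with small range. Then there is a function $U \in M$ on $I$ such that each $U(i)$ is finite and contains $f(i)$. Consequently, $M$ satisfies $(\dagger)$.
\end{lemma}

\begin{proof}
Composing with an injection in $M$, we may assume that $f: I \to \k$. Fix in $M$ a sequence assigning to each $\delta \leq \k$ of cofinality $\w$ a cofinal set $C_\delta \sub \delta$ of order type $\w$. For $\a < \k$, let $\ell_\a(\delta) = |C_\delta \cap \a|$ if $\a < \delta$, and let $\ell_\a(\delta) = 0$ otherwise. Choose $g \in M$ bounding the function $(i,\delta) \mapsto \ell_{f(i)}(\delta)$, and let
$$U(i) \,=\, \set{\a < \k}{\ell_\a(\delta) \leq g(i,\delta) \text{ for all } \delta}.$$
Then $U \in M$ and $f(i) \in U(i)$. If $U(i)$ contained a sequence $\a_0 < \a_1 < \cdots$, then the numbers $\ell_{\a_m}(\delta)$ would be unbounded for $\delta = \sup_m \a_m$. So $U(i)$ is finite.

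For $(\dagger)$, let $a \sub \lambda+1$ be small and nonempty, of order type at most $\w_1$. If $a$ is countable, apply the first assertion to a surjection $\w \to a$; this yields a countable cover of $a$ in $M$. Otherwise, fix in $M$ a continuous increasing sequence $\seq{\nu_\xi}{\xi<\w_1}$ cofinal in $\sup a$, with $\nu_0 = 0$. Choose $f: \w_1 \times \w \to a$ such that $a \cap \nu_{\xi+1} \sub \set{f(\xi,m)}{m \in \w}$ for each $\xi$, and let $U$ be as above. Then
$$\textstyle \bigcup_{\xi<\w_1} \bigcup_{m \in \w} \big(U(\xi,m) \cap [\nu_\xi,\nu_{\xi+1})\big)$$
belongs to $M$, contains $a$, and has countable intersection with each $\nu_\xi$.
\end{proof}

\begin{lemma}\label{lem:run}
Suppose $|\Bad(\lambda)| \leq \k$. Let $I \in M$ have size $\k$, and let $\Phi: (\w^I)^{<\w_1} \to \w^I$ be any function. Then there is a sequence $\vec g = \seq{g_\xi}{\xi<\w_1}$ in $\w^I$, with small range, such that $g_\xi \geq \Phi(\vec g \rest \xi)$ for all $\xi$.
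\end{lemma}

\begin{proof}
Fix in $M$ an enumeration $\seq{G_\gamma}{\gamma<\lambda}$ of a cofinal subset of $\w^{\k \times I}$. Write $G_{\gamma,\iota}$ for the section $G_\gamma(\iota,\cdot) \in \w^I$.

To each sequence $z$ in $\lambda$ of length at most $\w_1$ we associate a sequence $z^*$ in $\w^I$ of the same length, by recursion. Let $z^*(\xi) = G_{z(\xi),\iota}$, where $\iota$ is least with $G_{z(\xi),\iota} \geq \Phi(z^* \rest \xi)$, or $\iota = 0$ if there is no such index. Note that $(z \rest \xi)^* = z^* \rest \xi$.

If $W \sub \lambda^{<\w_1}$ has size at most $\k$, then the functions $\Phi(z^*)$ for $z \in W$ are sections of a single member of $\w^{\k \times I}$. So we can choose $\Psi(W) < \lambda$ such that each of them is bounded by a section of $G_{\Psi(W)}$.

Let $z: \w_1 \to \lambda$ be given by Theorem~\ref{thm:selection} for this $\Psi$, and let $\vec g = z^*$. By the choice of $\Psi$, we have $g_\xi \geq \Phi(\vec g \rest \xi)$ for all $\xi$. The range of $\vec g$ is contained in $\set{G_{\gamma,\iota}}{\gamma \in \ran(z),\, \iota<\k}$, which is small.
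\end{proof}

We now come to the only argument that requires $\k \geq \aleph_2$.

\begin{theorem}\label{thm:reals}
Suppose $\k \geq \aleph_2$, $\lambda \geq \cof(\w^\k)$, and $|\Bad(\lambda)| \leq \k$. Then $\cof([\R]^{\leq\k},\sub) \leq \lambda$. In particular, $\continuum \leq \lambda$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because $\k < \lambda$. Suppose the first fails. By recursion on $\a < \w_2$, choose a $\lambda$-model $M_\a$ and a function $x_\a: \k \to (0,1)$ such that
\begin{itemize}
\item[$\circ$] $M \sub M_\a$ and $\seq{x_\beta}{\beta<\a} \in M_\a$;
\item[$\circ$] no member of $M_\a$ of size at most $\k$ contains the range of $x_\a$.
\end{itemize}
Let $I = \w_2 \times \k$, a set of size $\k$, and define $x: I \to (0,1)$ by $x(\a,i) = x_\a(i)$.

We first express the values of $x$ as sums. For a sequence $\vec s = \langle s_\eta \rangle$ in $\w^I$, a countable subset $u$ of its domain, and $p \in I$, write
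$$\Sigma(\vec s,u,p) \,=\, \sum_{\eta \in u} 2^{-s_\eta(p)} \,\in\, [0,\infty].$$
If $\vec s$ has countable length $\xi$ and $\Sigma(\vec s,\xi,p) < x(p)$, let $\Phi(\vec s\,)(p)$ be the least $m$ with $\Sigma(\vec s,\xi,p) + 2^{-m} \leq x(p)$. Otherwise let $\Phi(\vec s\,)(p) = 0$. Let $\vec g$ be given by Lemma~\ref{lem:run}.

For each $p \in I$ there is $t(p) < \w_1$ such that
$$\Sigma(\vec g,t(p),p) \,=\, x(p).$$
Indeed, a partial sum below $x(p)$ is followed by one that is at most $x(p)$, and the partial sums are continuous at limit ordinals. So if none of them were equal to $x(p)$, they would form a strictly increasing $\w_1$-sequence of real numbers, which is impossible.

Next we approximate this representation in $M$. By Lemma~\ref{lem:slalom}, there are functions $U,V \in M$ such that $U(\eta)$ is a finite subset of $\w^I$ containing $g_\eta$ for each $\eta < \w_1$, and $V(p)$ is a finite subset of $\w_1$ containing $t(p)$ for each $p \in I$. Let
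$$K \,=\, \prod_{\eta<\w_1} U(\eta),$$
a product of finite discrete spaces. Then $K \in M$, $\vec g \in K$, and $K$ has weight at most $\aleph_1$.

Fix in $M$ a function $u$ such that, for each $\xi < \w_1$, the sets $u(\xi,0) \sub u(\xi,1) \sub \cdots$ are finite and have union $\xi$. For each $p \in I$ and $k \in \w$, the sum $\Sigma(\vec g,u(t(p),m),p)$ is within $2^{-k}$ of $x(p)$ for all sufficiently large $m$. Hence there is a function $r: I \times \w \to \w$ in $M$ such that $m = r(p,k)$ is always large enough.

For $\vec s \in K$ and $p \in I$, let $Y(\vec s,p)$ be the set of all $y \in \R$ such that, for some $\xi \in V(p)$,
$$\big|\,y - \Sigma\big(\vec s,\,u(\xi,r(p,k)),\,p\big)\big| \,\leq\, 2^{-k} \quad \text{ for all } k \in \w.$$
The function $Y$ belongs to $M$. Each $\xi \in V(p)$ admits at most one such $y$, so $Y(\vec s,p)$ is finite. Also $x(p) \in Y(\vec g,p)$, as witnessed by $\xi = t(p)$. For fixed $y$ and $p$, each displayed inequality involves only finitely many coordinates of $\vec s$. Since $V(p)$ is finite, it follows that $\set{\vec s \in K}{y \in Y(\vec s,p)}$ is closed.

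Consequently, for each $\a < \w_2$,
$$L_\a \,=\, \set{\vec s \in K}{x_\a(i) \in Y(\vec s,(\a,i)) \text{ for all } i<\k}$$
is a closed subset of $K$ containing $\vec g$. A space of weight at most $\aleph_1$ has no strictly decreasing $\w_2$-sequence of closed sets. So there is $\a < \w_2$ with
$$\textstyle K \cap \bigcap_{\beta<\a} L_\beta \,\sub\, L_\a.$$
The set on the left is nonempty, and it is definable from $K$, $Y$, and $\seq{x_\beta}{\beta<\a}$. It therefore has a member $\vec s \in M_\a$. Now
$$\textstyle \bigcup_{i<\k} Y(\vec s,(\a,i))$$
is a member of $M_\a$ of size at most $\k$, and it contains the range of $x_\a$ because $\vec s \in L_\a$. This contradicts the choice of $x_\a$.
\end{proof}

\begin{remark}
If $\cf[\lambda]^{\aleph_1} = \lambda$, then Lemma~\ref{lem:run} is immediate: choose each $g_\xi$ in $M$, and the resulting set is small. But $\cof(\w^\k)$ is not known in advance to have this property. For instance, if $\continuum = \cf[\aleph_\w]^\w = \aleph_{\w+2}$, we must exclude the value $\lambda = \aleph_{\w+1}$, for which even countable subsets of $M$ can fail to be small. This is why Theorem~\ref{thm:selection} is needed.
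\end{remark}

It remains to pass from sets of reals to subsets of $\k$. Coding a set by its countable restrictions is an idea of Jech and Prikry \cite{JP}. Lemma~\ref{lem:hitting} lets us manage with $\k$ such restrictions, even when $\cf[\k]^\w > \k$.

\begin{theorem}\label{thm:power}
Let $\k$ be uncountable, and suppose that $\Bad(\k)$ is countable or that $\k \geq \beth_\w$. Then
$$2^\k \,=\, \cof(\w^\k) \cdot \cof([\R]^{\leq\k},\sub).$$
\end{theorem}

\begin{proof}
Let $\lambda$ denote the product on the right. Clearly $\continuum \leq \lambda \leq 2^\k$. Let $M$ be a $\lambda$-model. Then every subset of $2^\w$ of size at most $\k$ is small. We show that every function $v: \k \to 2$ belongs to $M$.

Let $\vartheta$ be given by Lemma~\ref{lem:hitting}, and let $\A \in M$ witness $(*)_\vartheta$. Fix in $M$ a sequence of bijections $2^a \to 2^\w$, for $a \in \A$. These show that $\set{v \rest a}{a \in \A}$ is small. By Lemma~\ref{lem:slalom}, there is $U \in M$ such that $U(a)$ is a finite set containing $v \rest a$, for each $a \in \A$. Let
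$$Z \,=\, \set{w \in 2^\k}{w \rest a \in U(a) \text{ for all } a \in \A}.$$
Then $v \in Z \in M$.

Call $\a,\beta < \k$ equivalent if $w(\a) = w(\beta)$ for all $w \in Z$, and let $R$ contain exactly one point from each class. The members of $Z$ have only finitely many restrictions to any $a \in \A$, so $a$ meets only finitely many classes. Thus $R \cap a$ is finite for all $a \in \A$, and hence $|R| < \vartheta$.

A member of $Z$ is determined by its restriction to $R$. So $|Z| \leq \continuum$ if $\Bad(\k)$ is countable, and $|Z| < \beth_\w$ if $\k \geq \beth_\w$. In either case $|Z| \leq \lambda$. Therefore $Z \sub M$, and $v \in M$.
\end{proof}

\section{The cofinality of $\M_X$ and $\nwd_X$}\label{sec:final}

By Lemmas~\ref{lem:nwd} and \ref{lem:meager}, the cofinalities of the ideals in Theorems A and B lie between $\cof(\w^\k)$ and $2^\k$. So it suffices to prove those theorems for $\lambda = \cof(\w^\k)$.

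\begin{proof}[Proof of Theorem A]
By $\swh$, both $\Bad(\lambda)$ and $\Bad(\k)$ are countable. Theorem~\ref{thm:reals} gives $\cof([\R]^{\leq\k},\sub) \leq \lambda$, and then Theorem~\ref{thm:power} gives $2^\k = \lambda$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\lambda < \aleph_{\k^+}$, then there are at most $\k$ cardinals $\leq\!\lambda$, so $|\Bad(\lambda)| \leq \k$. By Theorem~\ref{thm:reals},
\begin{equation}\label{eq:zfc}
\lambda < \aleph_{\k^+} \quad \text{implies} \quad \cof([\R]^{\leq\k},\sub) \leq \lambda \ \text{ and } \ \continuum \leq \lambda.
\end{equation}
This proves that $\lambda \geq \min\{\continuum,\aleph_{\k^+}\}$.

If $\k < \aleph_{\w_1}$, then $\Bad(\k)$ is countable. So Theorem~\ref{thm:power} applies in all three of the listed cases, and it is enough to show that $\cof([\R]^{\leq\k},\sub) \leq \lambda$.

In case (1) this is trivial, because $\continuum \leq \k$. In the other cases we may assume $\lambda \geq \aleph_{\k^+}$, by \eqref{eq:zfc}. In case (2) we then have $\lambda \geq 2^\k$. In case (3) we have $\lambda \geq \aleph_{\w_4}$. Choose a countable limit ordinal $\delta$ with $\k,\continuum < \aleph_\delta$, and let $A$ be the set of regular cardinals between $\k$ and $\aleph_\delta$. Shelah's bound gives $\cf[\aleph_\delta]^\k = \max\pcf(A) < \aleph_{\w_4}$ (see \cite[Sections 5 and 7]{AM}). Hence $\cof([\R]^{\leq\k},\sub) \leq \lambda$.
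\end{proof}

The proofs show what a counterexample would have to look like. For instance, if $\lambda = \cof(\w^{\w_2})$ is less than $2^{\aleph_2}$, then at least $\aleph_3$ singular cardinals below $\lambda$ have pseudopower greater than $\lambda$.

\begin{question}
Is $\cof(\w^\k) = 2^\k$ provable in $\zfc$ for every $\k$ with $\aleph_2 \leq \k < \beth_\w$?
\end{question}

\begin{question}
Does Lemma~\ref{lem:run} hold without any assumption on $\Bad(\lambda)$?
\end{question}

A positive answer to the second question would give a positive answer to the first for $\aleph_2 \leq \k < \aleph_{\w_1}$.

\end{document}
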